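\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dint}{\textup{d}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title[On the optimal constant in the slicing inequality]{On the optimal constant in the slicing inequality and the isotropic constant of unitarily invariant convex bodies}
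\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how small the largest hyperplane section of a convex body of volume one can be in high dimensions. For unitarily invariant bodies of Hermitian matrices we prove that the optimal constant is $e^{1/4}$. It is attained asymptotically by the set of density matrices, and random polytopes inscribed in this set reach the same value. For permutation invariant bodies the optimal constant is $\sqrt2$. Hence the cube, the regular simplex and the $\ell_p$-balls are not extremal in the slicing problem. We show that the cube is not extremal among symmetric bodies either. We also find the asymptotically largest isotropic constant of unitarily invariant bodies, with and without central symmetry. The main tool is a sharp inequality between the logarithmic energy and the variance of an equilibrium measure with convex potential.
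\end{abstract}
\maketitle

\section{Introduction}

Bourgain \cite{Bou} asked whether there is a constant $c>0$ such that every convex body of volume one, in every dimension, has a hyperplane section of volume at least $c$. This is equivalent to a uniform bound on the isotropic constant $L_K$. Random polytopes were long regarded as possible counterexamples. Klartag and Kozma \cite{KK} ruled out Gaussian polytopes, and H\"orrmann, Prochno and Th\"ale \cite{HPT} ruled out polytopes with random vertices on an $\ell_p$-sphere. The question was finally answered affirmatively by Klartag and Lehec \cite{KL}, using a bound of Guan.

What remains is to find the extremal bodies. For the isotropic constant, a recent preprint of OpenAI \cite{OAI} shows that the maximizer is the simplex, so that $L_K\le1/e$. Among symmetric bodies the maximizer is conjectured to be the cube. This symmetric strong slicing conjecture is open, see \cite{KM}.

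At the level of sharp constants, however, the two formulations are no longer equivalent. The isotropic constant describes the \emph{typical} central section, whereas Bourgain's question concerns the \emph{largest} section. At volume one, the largest section of the Euclidean ball tends to $\sqrt e$, and the facets of the regular simplex have volume tending to $e$. For the cube, Ball \cite{Ball86} found the value $\sqrt2$. We know of no smaller value in the literature for high dimensions.

In this paper we solve both extremal problems, asymptotically, for all convex bodies of Hermitian matrices that are invariant under unitary conjugation. The optimal slicing constant in this class is $e^{1/4}=1.284\ldots$, well below $\sqrt2$. We also explain why the classical examples cannot go below $\sqrt2$, and we construct symmetric bodies that do.

The closest earlier work concerns particular unitarily invariant bodies. K\"onig, Meyer and Pajor \cite{KMP} proved that the unit balls of the Schatten classes have bounded isotropic constants, and the limits were computed in \cite{DFGZ,JKP}. The isotropic constant of the set of density matrices was considered by Klartag \cite{K18}. Do\u gan, Leake and Ravichandran \cite[Corollary 2.5]{DLR} showed that all central hyperplane sections of the set of real density matrices have the same asymptotic volume. Our Proposition \ref{prop:states} is a variant of their result that also covers non-central hyperplanes. It is the easier half of our main theorem, although its consequence for the slicing constant does not seem to have been noticed. The other half, which concerns an arbitrary invariant body, rests on
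\begin{itemize}
\item a reduction to the configuration of eigenvalues with the largest Vandermonde determinant, an idea used for Schatten balls by Saint Raymond \cite{SR} and by Kabluchko, Prochno and Th\"ale \cite{KPT},
\item the observation that convexity of the body puts this configuration in equilibrium in a convex potential, and
\item a sharp lower bound for the free entropy of such an equilibrium. It is the free counterpart of the entropy bounds for log-concave random variables in \cite{MNT,MNR}.
\end{itemize}

Section \ref{sec:results} states the results and Section \ref{sec:prelim} lists the facts that we use. The main theorem is proved in Section \ref{sec:main}, and the other two in Section \ref{sec:other}.

\section{Presentation of the results}\label{sec:results}

A convex body is a compact convex set with non-empty interior. It is symmetric if $K=-K$. For a convex body $K$ in an $n$-dimensional Euclidean space put
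\[
S(K)=\max_H\frac{\vol_{n-1}(K\cap H)}{\vol_n(K)^{(n-1)/n}},\qquad
L_K=\frac{(\det\Cov(K))^{1/(2n)}}{\vol_n(K)^{1/n}}.
\]
Here $H$ ranges over all affine hyperplanes, and $\Cov(K)$ is the covariance matrix of the uniform distribution on $K$. The optimal constant in the slicing inequality is $s_n=\inf S(K)$, where the infimum is over all convex bodies in $\R^n$. Let $s_n^{\rm sym}$ be the infimum over symmetric bodies, and $s_n^{\rm perm}$ the infimum over bodies invariant under all permutations of the coordinates.

Let $\cH_d$ be the $d^2$-dimensional space of Hermitian $d\times d$ matrices with scalar product $\tr(AB)$. Let $\cU_d$ be the class of convex bodies $K\subseteq\cH_d$ with $UKU^*=K$ for every unitary $U$. The set of density matrices
\[
D_d=\{A\in\cH_d: A\succeq0,\ \tr A=1\}
\]
is regarded as a convex body of dimension $d^2-1$.

\begin{theorem}\label{thm:main}
As $d\to\infty$,
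\begin{align}
\inf_{K\in\cU_d}S(K)&\longrightarrow e^{1/4},\label{eq:mainS}\\
\sup_{K\in\cU_d}L_K&\longrightarrow\frac{e^{-1/4}}{\sqrt{2\pi}},\label{eq:mainL}\\
\sup_{K\in\cU_d,\ K=-K}L_K&\longrightarrow\frac{e^{-3/4}}{\sqrt{\pi}}.\label{eq:mainLsym}
\end{align}
The first two limits are attained by suitable prisms over $D_d$, and the third by the unit ball of the operator norm.
\end{theorem}

Since $e^{-3/4}/\sqrt\pi=0.266\ldots<1/\sqrt{12}$, the symmetric strong slicing conjecture holds in $\cU_d$ for all large $d$. Our second theorem concerns the constants defined above.

\begin{theorem}\label{thm:constants}
We have
\[
\text{\rm(a)}\ \lim_{n\to\infty}s_n^{\rm perm}=\sqrt2,\qquad
\text{\rm(b)}\ \limsup_{n\to\infty}s_n\le e^{1/4},\qquad
\text{\rm(c)}\ \limsup_{n\to\infty}s_n^{\rm sym}<\sqrt2.
\]
\end{theorem}

Part (a) covers all $\ell_p$-balls and, in suitable coordinates, the regular simplex. Random polytopes with subexponentially many vertices do better than all these bodies.

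\begin{theorem}\label{thm:random}
Let $N\ge d^{5d}$, let $z_1,\dots,z_N$ be independent and uniformly distributed on the unit sphere of $\mathbb C^d$, and put $K_N=\conv\{z_1z_1^*,\dots,z_Nz_N^*\}\subseteq D_d$. Then, in probability as $d\to\infty$,
\[
S(K_N)\longrightarrow e^{1/4}\qquad\text{and}\qquad L_{K_N}\longrightarrow\frac{e^{-1/4}}{\sqrt{2\pi}}.
\]
\end{theorem}

In terms of the dimension $n=d^2-1$, it suffices to take $N=e^{O(\sqrt n\log n)}$ points.

\begin{remark}
We do not determine the optimal constant over all convex bodies. Lemma \ref{lem:SL} below and the bound of \cite{OAI} give $\liminf s_n\ge e/\sqrt{2\pi}=1.084\ldots$, and we do not know whether $s_n\to e^{1/4}$. None of our proofs relies on \cite{KL} or \cite{OAI}.
\end{remark}

\section{Some preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $|\cdot|$ for the Euclidean norm, $P_E$ for the orthogonal projection onto $E$, and $t_+=\max\{t,0\}$. The constants implied by $\lesssim$ and $O(\cdot)$ are absolute.

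We use two facts about log-concave distributions. A real log-concave random variable $Y$ satisfies
\begin{equation}\label{eq:borell}
\bE Y^2\lesssim(\bE|Y|)^2
\end{equation}
by Borell's lemma, see \cite[Section 2.4]{BGVV}. A random vector $X$ with log-concave density $f$ on $\R^d$ satisfies
\begin{equation}\label{eq:entropy}
\bE\log f(X)\ge\log\|f\|_\infty-d,
\end{equation}
see \cite[Proposition I.2]{BM}.

Let $C\subseteq\R^d$ be a permutation invariant convex body, and let $w$ be its width in the direction $e=(1,\dots,1)/\sqrt d$. Averaging over permutations shows that $C$ contains a segment of length $w$ parallel to $e$. Its Steiner symmetral in that direction thus contains a bipyramid of height $w$ over $P_{e^\perp}C$, so
\begin{equation}\label{eq:width}
\frac wd\,\vol_{d-1}(P_{e^\perp}C)\le\vol_d(C)\le w\,\vol_{d-1}(P_{e^\perp}C).
\end{equation}

\subsection{Sections and the isotropic constant}
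We need the following classical relation with its asymptotically sharp constant.

\begin{lemma}\label{lem:SL}
Every convex body $K\subseteq\R^n$, $n\ge3$, satisfies $S(K)L_K\ge\sqrt{(1-2/n)/(2\pi)}$.
\end{lemma}

\begin{proof}
Let $K$ be centred and of volume one. Let $X$ be uniform on $K$, let $T=\Cov(K)^{-1/2}$, and let $G$ be an independent standard Gaussian vector. For $\xi\ne0$ the density of $\langle X,\xi\rangle$ is at most $S(K)/|\xi|$. Hence the density of $\langle X,TG\rangle$ is at most $S(K)\,\bE|TG|^{-1}$. Conditioning on $X$ instead, we see that this density tends at zero to $\bE(2\pi|TX|^2)^{-1/2}\ge(2\pi n)^{-1/2}$. Finally, with $\sigma$ the uniform probability measure on the sphere,
\[
\bE|TG|^{-1}\le\bE|G|^{-1}\Big(\int_{\SSS^{n-1}}|T\theta|^{-n}\,\dint\sigma(\theta)\Big)^{1/n}=L_K\,\bE|G|^{-1}\le\frac{L_K}{\sqrt{n-2}}.\qedhere
\]
\end{proof}

\subsection{Sections of the cube}
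Let $Q_m=[-\frac12,\frac12]^m$. Ball's theorem \cite{Ball86} states that $S(Q_m)=\sqrt2$ for $m\ge2$. Chasapis, Nayar and Tkocz \cite{CNT} proved the following stability version.

\begin{proposition}\label{prop:CNT}
There is an absolute constant $\kappa>0$ such that, for all $m\ge2$ and $a\in\SSS^{m-1}$,
\[
\vol_{m-1}(Q_m\cap a^\perp)\le\sqrt2\,\big(1-\kappa\min_v|a-v|\big),
\]
where $v$ ranges over the vectors $(\pm e_i\pm e_j)/\sqrt2$ with $i\ne j$.
\end{proposition}

\subsection{Hermitian matrices}
For $y\in\R^d$ put
\[
\Delta(y)=\prod_{i<j}(y_j-y_i),\qquad v(y)=\frac1{d^2}\sum_{i<j}(y_j-y_i)^2.
\]
Thus $v(y)$ is the variance of the measure $\frac1d\sum_i\delta_{y_i}$. The function $\Delta$ is log-concave on the chamber $\{y_1\le\dots\le y_d\}$. By Weyl's integration formula \cite[Section 4.1]{AGZ}, the map sending a matrix to its ordered eigenvalues pushes Lebesgue measure on $\cH_d$ forward to $\gamma_d\,\Delta(y)^2\,\dint y$ on this chamber, where
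\begin{equation}\label{eq:weyl}
\gamma_d=\frac{(2\pi)^{d(d-1)/2}}{\prod_{j<d}j!},\qquad
\log\prod_{j<d}j!=\frac{d^2}2\log d-\frac34d^2+O(d).
\end{equation}
The volume of $D_d$ is known \cite{ZS}:
\begin{equation}\label{eq:volD}
\vol_{d^2-1}(D_d)=\frac{\sqrt d\,(2\pi)^{d(d-1)/2}\prod_{j<d}j!}{\Gamma(d^2)}.
\end{equation}

\subsection{Equilibrium measures}
For a probability measure $\mu$ on $\R$ with finite variance let
\[
U_\mu(t)=\int\log|t-s|\,\dint\mu(s),\qquad\Sigma(\mu)=\int U_\mu\,\dint\mu.
\]
Up to an additive constant, $\Sigma(\mu)$ is the free entropy of $\mu$. We say that $\mu$ has finite energy if $\Sigma(\mu)>-\infty$. In that case we put
\[
\cD(\mu)=\tfrac12\log\Var(\mu)-\Sigma(\mu).
\]
This quantity is affinely invariant. The next statement is contained in \cite[Theorems I.1.3 and IV.1.10]{ST}.

\begin{proposition}\label{prop:ST}
Let $J$ be a closed non-degenerate interval. Let $V:J\to(-\infty,\infty]$ be convex, lower semicontinuous and finite in the interior of $J$. If $J$ is unbounded, assume that $V(t)-2\log|t|\to\infty$ as $|t|\to\infty$. Then exactly one probability measure $\mu$ on $J$ maximizes $\Sigma(\mu)-\int V\dint\mu$, and both terms are finite for it. Its support is a compact interval, on which $2U_\mu-V$ is almost everywhere constant.
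\end{proposition}

We call such a measure an \emph{equilibrium measure with convex potential}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The starting point}
Let $d\ge4$ and $K\in\cU_d$. The set $C=\{y\in\R^d:\diag(y)\in K\}$ is a permutation invariant convex body. Let $C_+$ be its intersection with the chamber, and let $x$ maximize $\Delta$ on $C_+$. Then $x_1<\dots<x_d$. If $K=-K$, then $(-x_d,\dots,-x_1)$ is a maximizer too, and by log-concavity we may choose $x$ with $x_i=-x_{d+1-i}$.

Translating $K$ by a multiple of the identity and dilating it does not change $L_K$. So we assume from now on that
\begin{equation}\label{eq:normal}
x_{\lceil d/2\rceil}=0,\qquad\frac1d\sum_i|x_i|=1.
\end{equation}
Put
\[
\mu_d=\frac1d\sum_i\delta_{x_i},\qquad\Sigma_d=\frac{2\log\Delta(x)}{d(d-1)},\qquad R=x_d-x_1.
\]
The gradient $F=\nabla\log\Delta(x)$ satisfies
\begin{equation}\label{eq:force}
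\sum_iF_iy_i=\sum_{i<j}\frac{y_j-y_i}{x_j-x_i},\qquad y\in\R^d.
\end{equation}
Since $C$ is convex and $x$ is interior to the chamber, maximality gives
\begin{equation}\label{eq:opt}
\langle F,y-x\rangle\le0,\qquad y\in C.
\end{equation}
Choosing for $y$ the vector $x$ with two coordinates exchanged, we obtain
\begin{equation}\label{eq:mono}
F_1\le F_2\le\dots\le F_d.
\end{equation}
The proof now has four steps:
\begin{itemize}
\item Step 1: express $L_K$ through the configuration $x$.
\item Step 2: show that every limit of $\mu_d$ is an equilibrium measure with convex potential.
\item Step 3: find the maximum of $\cD$ over such measures.
\item Step 4: bound all hyperplane sections of $D_d$.
\end{itemize}

\subsection{Step 1}
We first show that \eqref{eq:mono} excludes outlying eigenvalues.

\begin{lemma}\label{lem:tails}
We have $\int e^{|t|/32}\,\dint\mu_d(t)\lesssim1$. Moreover, $1\le R\lesssim\log d$ and $1\le v(x)\lesssim1$.
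\end{lemma}

\begin{proof}
Let $m_k=\sum_i(x_i)_+^k$, so that $0<m_1\le d$. At least $d/2$ of the $x_i$ are non-negative. Hence \eqref{eq:force} gives, for $k\ge2$,
\[
\sum_iF_i(x_i)_+\ge\frac{d^2}{16},\qquad\sum_iF_i(x_i)_+^k\le k\,d\,m_{k-1}.
\]
Both $F_i$ and $(x_i)_+^{k-1}$ are non-decreasing in $i$. Chebyshev's sum inequality with weights $(x_i)_+$ therefore yields
\[
m_k\sum_iF_i(x_i)_+\le m_1\sum_iF_i(x_i)_+^k.
\]
So $m_k\le16k\,m_{k-1}$, and thus $m_k\le16^kk!\,d$. The same argument applies to the negative parts. This proves the exponential bound, and with it the upper bounds on $R$ and $v(x)$. The lower bounds follow from \eqref{eq:normal}, because a median minimizes the mean absolute deviation.
\end{proof}

\begin{proposition}\label{prop:step1}
Uniformly in $K\in\cU_d$,
\[
\log L_K=\tfrac12\log v(x)-\tfrac{d-1}d\,\Sigma_d-\tfrac34-\tfrac12\log(2\pi)+o(1).
\]
\end{proposition}

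\begin{proof}
\emph{The second moment.} Let $X$ be uniform on $K$, with ordered eigenvalues $\lambda=(\lambda_1,\dots,\lambda_d)$. The density of $\lambda$ is proportional to $\Delta^2$ on $C_+$, so it is log-concave. Put
\[
r_{ij}=\frac{\lambda_j-\lambda_i}{x_j-x_i},\qquad\Theta(r)=r-1-\log r\ge0.
\]
By \eqref{eq:force} and \eqref{eq:opt} we have $\sum_{i<j}(r_{ij}-1)\le0$. With \eqref{eq:entropy} this gives
\begin{equation}\label{eq:theta}
\sum_{i<j}\bE\,\Theta(r_{ij})\le\log\Delta(x)-\bE\log\Delta(\lambda)\le\frac d2.
\end{equation}
For each $1<j<d$ we have $\lambda_d-\lambda_1\le R(r_{1j}+r_{jd})$. Averaging over $j$ and using $r\le2+2\Theta(r)$, we get $\bE(\lambda_d-\lambda_1)\le7R$.

The log-concave variables $Y_{ij}=(\lambda_j-\lambda_i)-(x_j-x_i)$ therefore satisfy $\bE|Y_{ij}|\le8R$. Now apply \eqref{eq:borell}, the bound $|r-1|\le\sqrt{2\Theta(r)}+2\Theta(r)$, the Cauchy--Schwarz inequality and \eqref{eq:theta}:
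\[
\sum_{i<j}\bE Y_{ij}^2\lesssim R\sum_{i<j}\bE|Y_{ij}|\le R^2\sum_{i<j}\bE|r_{ij}-1|\lesssim R^2d^{3/2}.
\]
By the triangle inequality and Lemma \ref{lem:tails}, $\bE v(\lambda)=v(x)+o(1)$.

Conjugation acts irreducibly on the traceless matrices. So $\Cov(K)$ has an eigenvalue $\sigma_0^2$ on this subspace and an eigenvalue $\sigma_1^2$ on the multiples of the identity $I$, with
\begin{equation}\label{eq:sigma0}
\sigma_0^2=\frac{d\,\bE v(\lambda)}{d^2-1}=(1+o(1))\frac{v(x)}d.
\end{equation}
Let $w$ be the width of $K$ in the direction of $I$. It equals the width of $C$ in the direction $e$. By Brunn's concavity principle, the marginal density of $X$ in this direction is at most $d^2/w$. Hence $w/d^2\lesssim\sigma_1\le w$.

\emph{The volume.} The set $(1-\frac1d)x+\frac1dC_+$ lies in $C_+$, and on it $\Delta^2\ge(1-\frac1d)^{d(d-1)}\Delta(x)^2$. Therefore
\[
\int_{C_+}\Delta(y)^2\,\dint y=e^{O(d\log d)}\,\Delta(x)^2\,\vol_d(C).
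\]
By \eqref{eq:force} and \eqref{eq:opt}, every $y\in C_+$ has $y_d-y_1\le d^2R$. So $P_{e^\perp}C$ lies in a ball of radius $d^3R$. On the other hand, $x_d$ exceeds the mean of the $x_i$ by at least $R/d\ge1/d$. Averaging $x$ over the permutations of its first $d-1$ coordinates, and then permuting, we find that $P_{e^\perp}C$ contains a regular simplex with edge length at least $\sqrt2/d$. Now \eqref{eq:width} gives $\vol_d(C)=e^{O(d\log d)}w$. By \eqref{eq:weyl},
\[
\log\vol_{d^2}(K)=\frac{d^2}2\log\frac{2\pi}d+\frac34d^2+2\log\Delta(x)+\log w+O(d\log d).
\]
Insert this and \eqref{eq:sigma0} into
\[
d^2\log L_K=(d^2-1)\log\sigma_0+\log\sigma_1-\log\vol_{d^2}(K).
\]
The terms $\log w$ cancel, and the claim follows.
\end{proof}

\subsection{Step 2}

\begin{proposition}\label{prop:step2}
Let $K_d\in\cU_d$ for infinitely many $d$. Along a subsequence, $\mu_d$ converges weakly to an equilibrium measure $\mu$ with convex potential, and
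\begin{equation}\label{eq:limitL}
L_{K_d}\longrightarrow\frac{1}{\sqrt{2\pi}}\exp\Big(\cD(\mu)-\frac34\Big).
\end{equation}
If the bodies $K_d$ are symmetric, then $\mu$ is symmetric about its mean.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tails} we may assume that $\mu_d\to\mu$ weakly and with all moments. Then $\Var(\mu)\ge1$, and symmetry about the mean passes to the limit. Truncating the logarithm from below shows that $\limsup\Sigma_d\le\Sigma(\mu)<\infty$. Let $J$ be the closed convex hull of the support of $\mu$, and $J^\circ$ its interior.

By \eqref{eq:mono} there is a convex $C^1$ function $V_d$ on $\R$ with $V_d'(x_i)=2F_i/(d-1)$ for all $i$. We normalize it to vanish at a fixed point of $J^\circ$. The function
\[
y\longmapsto\frac{2\log\Delta(y)}{d(d-1)}-\frac1d\sum_iV_d(y_i)
\]
is concave on the chamber, and its gradient vanishes at $x$. So $x$ is a global maximizer. Let $\nu$ be a compactly supported probability measure of finite energy. Taking for $y$ an ordered independent sample from $\nu$ and averaging, we get
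\begin{equation}\label{eq:fekete}
\Sigma_d-\int V_d\,\dint\mu_d\ge\Sigma(\nu)-\int V_d\,\dint\nu.
\end{equation}

Next we pass to the limit in the potentials. By \eqref{eq:force}, $\int V_d'g\,\dint\mu_d\le1$ for every $1$-Lipschitz function $g$. Since $V_d'$ is non-decreasing, it follows that for all $t$,
\[
V_d'(t)\int(s-t)_+\,\dint\mu_d(s)\le1,\qquad-V_d'(t)\int(t-s)_+\,\dint\mu_d(s)\le1.
\]
On each compact subset of $J^\circ$, the derivatives $V_d'$ are thus uniformly bounded for large $d$. Along a further subsequence, $V_d$ converges locally uniformly on $J^\circ$ to a convex function $V$. We extend $V$ to $J$ by one-sided limits.

We claim that
\begin{equation}\label{eq:liminf}
\liminf\int V_d\,\dint\mu_d\ge\int V\dint\mu>-\infty.
\end{equation}
Let $a<b$ be points of differentiability of $V$ in $J^\circ$. Outside $[a,b]$, replace $V_d$ and $V$ by their tangents at $a$ and $b$. This decreases the functions. The modified functions are uniformly Lipschitz and converge locally uniformly on $\R$, so their integrals converge. Letting $[a,b]$ increase to $J^\circ$ proves \eqref{eq:liminf} by monotone convergence.

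Let $M$ be the supremum of $\Sigma(\nu)-\int V\dint\nu$ over probability measures with compact support in $J^\circ$. By \eqref{eq:fekete} and \eqref{eq:liminf},
\begin{equation}\label{eq:chain}
\Sigma(\mu)\ge\limsup\Sigma_d\ge\liminf\Sigma_d\ge M+\int V\dint\mu.
\end{equation}
In particular $M$, $\Sigma(\mu)$ and $\int V\dint\mu$ are finite.

Now let $\nu$ be any probability measure on $J$ with finite variance, finite energy and $V\in L_1(\nu)$. It has no atoms. Its normalized restrictions to compact subintervals of $J^\circ$ therefore show, by dominated convergence, that $\Sigma(\nu)-\int V\dint\nu\le M$. Taking $\nu=\mu$ gives equality throughout \eqref{eq:chain}. Hence $\Sigma_d\to\Sigma(\mu)$, and \eqref{eq:limitL} follows from Proposition \ref{prop:step1}.

Finally, $V$ is not bounded above on any half-line contained in $J$. Otherwise, uniform measures on long intervals would give $M=\infty$. Being convex, $V$ grows at least linearly at each infinite end of $J$. So Proposition \ref{prop:ST} applies, the maximum there equals $M$, and $\mu$ is the maximizer.
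\end{proof}

\subsection{Step 3}
We expand in Chebyshev polynomials. This is a standard device in one-dimensional free probability, see for instance \cite{LP}.

\begin{proposition}\label{prop:step3}
Let $\mu$ be an equilibrium measure with convex potential. Then $\cD(\mu)\le\frac12$, with equality for the Marchenko--Pastur law of parameter one. If $\mu$ is symmetric about its mean, then $\cD(\mu)\le\frac12\log2$, with equality for the arcsine law.
\end{proposition}

\begin{proof}
By affine invariance we may assume that the support of $\mu$ is $[-2,2]$. Write $s=2\cos\theta$ and $t=2\cos\varphi$ with $\theta,\varphi\in[0,\pi]$, and put $c_k=\int\cos(k\theta)\,\dint\mu(s)$. The classical expansion
\[
\log|s-t|=-\sum_{k\ge1}\frac2k\cos(k\theta)\cos(k\varphi)
\]
gives
\begin{equation}\label{eq:cheb}
\Sigma(\mu)=-2\sum_{k\ge1}\frac{c_k^2}k,\qquad
\frac1\pi\int_0^\pi U_\mu(2\cos\theta)\cos(k\theta)\,\dint\theta=-\frac{c_k}k.
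\end{equation}
Put $\tau=-c_2$ and $\mathcal E=2\sum_{k\ge2}c_k^2/k$. Then
\begin{equation}\label{eq:sigmavar}
\Sigma(\mu)=-2c_1^2-\mathcal E,\qquad\Var(\mu)=2-2\tau-4c_1^2.
\end{equation}
We shall bound $\mathcal E$ in terms of $\tau$.

\emph{An integral representation.} Let $a_j=\sin(j\varphi)/j$, and let $b_k=a_{k-1}-a_{k+1}$ for $k\ge2$. We claim that there is a measure $p\ge0$ on $(0,\pi)$, of total mass at most one, with
\begin{equation}\label{eq:rep}
c_k=-\frac12\int\frac{b_k(\varphi)}{\sin\varphi}\,\dint p(\varphi),\qquad k\ge2.
\end{equation}
By Proposition \ref{prop:ST}, $U_\mu$ agrees almost everywhere on $(-2,2)$ with a convex function. This function is bounded, since $U_\mu\le\log4$. It thus differs by an affine function from $-\int G(\cdot,t)\,\dint m(t)$, where $m\ge0$ is its second derivative and
\[
G(s,t)=\tfrac14(2+s)(2-t)-(s-t)_+\ge0.
\]
For $k\ge2$, direct integration gives
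\[
-\int_0^\pi G(2\cos\theta,t)\cos(k\theta)\,\dint\theta=\int_0^\varphi2(\cos\theta-\cos\varphi)\cos(k\theta)\,\dint\theta=\frac{b_k(\varphi)}k.
\]
In particular, all the functions $|b_k|/k$ have a common $m$-integrable majorant. By Fubini's theorem and \eqref{eq:cheb}, the identity \eqref{eq:rep} holds with $\dint p=\frac2\pi\sin\varphi\,\dint m$.

To bound the mass of $p$, let $0<r<1$. Positivity of the Poisson kernel gives $1+2\sum_{j\ge1}r^{2j}c_{2j}\ge0$, that is,
\[
\int\frac1{\sin\varphi}\sum_{j\ge1}r^{2j}b_{2j}\,\dint p\le1.
\]
Here
\[
\sum_{j\ge1}r^{2j}b_{2j}=\sin\varphi-(1-r^2)\sum_{j\ge0}r^{2j}a_{2j+1}.
\]
This expression is non-negative because $|a_j|\le\sin\varphi$. It tends to $\sin\varphi$ as $r\uparrow1$ because $a_j\to0$. Fatou's lemma proves the claim.

\emph{The general case.} Put $u=\sin^2\varphi$ and $\bar u=\int u\,\dint p$. Since $b_2=\frac43\sin^3\varphi$, we have $\tau=\frac23\bar u\in[0,\frac23]$.

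The recurrence $(k+1)a_{k+1}+(k-1)a_{k-1}=2ka_k\cos\varphi$ can be written as $b_k/k=a_{k-1}+a_{k+1}-2a_k\cos\varphi$. Hence $b_k^2/k=T_k-T_{k+1}$, where $T_k=a_{k-1}^2+a_k^2-2a_{k-1}a_k\cos\varphi$. Summing, we get
\[
\sum_{k\ge2}\frac{b_k^2}k=T_2=u^2.
\]
Applying the Cauchy--Schwarz inequality in \eqref{eq:rep} now gives $\mathcal E\le\frac12\bar u=\frac34\tau\le\tau$. By \eqref{eq:sigmavar},
\[
\Sigma(\mu)\ge-2c_1^2-\tau=\tfrac12\Var(\mu)-1\ge\tfrac12\log\Var(\mu)-\tfrac12.
\]
The Marchenko--Pastur law, shifted to $[-2,2]$, is $(1-\cos\theta)\,\dint\theta/\pi$. It has $c_1=-\frac12$ and $c_k=0$ for $k\ge2$, so it gives equality.

\emph{The symmetric case.} Now $c_k=0$ for odd $k$. Let $B(\varphi)=\sum_{k\text{ even}}b_k^2/k$. Since $b_k'=2\sin\varphi\sin(k\varphi)$, the differentiated series converges uniformly, and
\begin{align*}
\frac{B'(\varphi)}{4\sin\varphi}&=\sum_{k\text{ even}}a_kb_k=\sum_{j\ge1}(-1)^{j+1}\Big(\frac1j-\frac1{j+1}\Big)\sin(j\varphi)\sin((j+1)\varphi)\\
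&=2\cos\varphi\sum_{j\ge1}\frac{(-1)^{j+1}}j\sin^2(j\varphi)=-\cos\varphi\,\log|\cos\varphi|
\end{align*}
for $\varphi\neq\pi/2$. As $B(0)=0$, it follows that
\[
B=u+(1-u)\log(1-u)=\sum_{j\ge2}\frac{u^j}{j(j-1)}\le\frac{u^2(1+u)}2.
\]
The function $\sqrt{u+u^2}$ is concave and vanishes at zero. So \eqref{eq:rep} and the inequalities of Minkowski and Jensen give
\[
\sqrt{\mathcal E}\le\int\sqrt{\frac{B}{2u}}\,\dint p\le\frac12\int\sqrt{u+u^2}\,\dint p\le\frac12\sqrt{\bar u+\bar u^2}.
\]
In other words, $\mathcal E\le\frac38\tau+\frac9{16}\tau^2$. Using four terms of the logarithmic series, and then $\tau^3\ge\frac34\tau-\frac14$, we obtain
\[
-\tfrac12\log(1-\tau)-\mathcal E\ge\tfrac\tau8\big(1-\tfrac52\tau+\tfrac43\tau^2+\tau^3\big)\ge\tfrac\tau8\big(\tfrac34-\tfrac74\tau+\tfrac43\tau^2\big)\ge0.
\]
The last step holds because the quadratic has negative discriminant. By \eqref{eq:sigmavar},
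\[
\cD(\mu)=\tfrac12\log2+\tfrac12\log(1-\tau)+\mathcal E\le\tfrac12\log2.
\]
For the arcsine law all $c_k$ vanish, so equality holds.
\end{proof}

\subsection{Step 4}

\begin{proposition}\label{prop:states}
For $d\ge3$,
\[
S(D_d)\le\frac{d^2}{\sqrt{2\pi(d-2)}}\,\vol_{d^2-1}(D_d)^{1/(d^2-1)}=e^{1/4}+O(1/d).
\]
\end{proposition}

\begin{proof}
Let $W$ have density proportional to $e^{-\tr W}$ on the positive semidefinite cone. This is a complex Wishart matrix, and $\bE e^{i\tr(BW)}=\det(I-iB)^{-d}$ for $B\in\cH_d$. By homogeneity, $X=W/\tr W$ is uniform on $D_d$ and independent of $T=\tr W$. The variable $T$ has a gamma distribution with shape and mean $d^2$.

Let $A\in\cH_d$ satisfy $\tr A=0$ and $\tr A^2=1$, and let $q$ be the density of $\tr(AX)$. We have to show that $q\le d^2/\sqrt{2\pi(d-2)}$. By Brunn's principle $q$ is continuous on its support, so it suffices to consider an interior point $s$. Put $B=A-sI$, so that $\tr B^2\ge1$. The variable $Y=\tr(BW)=T(\tr(AX)-s)$ satisfies
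\[
|\bE e^{i\xi Y}|=\det(I+\xi^2B^2)^{-d/2}\le(1+\xi^2)^{-d/2}.
\]
By Fourier inversion, its density is at most
\[
\frac1{2\pi}\int_\R\frac{\dint\xi}{(1+\xi^2)^{d/2}}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\cos^{d-2}\theta\,\dint\theta\le\frac1{\sqrt{2\pi(d-2)}}.
\]
This density equals $y\mapsto\bE[T^{-1}q(s+y/T)]$. As $y\to0$ it tends to $q(s)\,\bE T^{-1}\ge q(s)/d^2$, which proves the inequality. By \eqref{eq:weyl}, \eqref{eq:volD} and Stirling's formula,
\[
\vol_{d^2-1}(D_d)^{1/(d^2-1)}=(1+O(1/d))\sqrt{2\pi}\,e^{1/4}d^{-3/2}.\qedhere
\]
\end{proof}

The next lemma allows us to add a few dimensions.

\begin{lemma}\label{lem:pad}
Let $K_0\subseteq\R^{n-r}$ be a convex body of volume one, and let $K=K_0\times[0,n]^r$. Then $S(K)\le n^{r/n}\big(S(K_0)^2+2/n^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
Let $h$ be the maximum of the marginal density of $K$ in a unit direction $(a,b)\in\R^{n-r}\times\R^r$. This marginal is a convolution, so $h|a|\le S(K_0)$ and, by Ball's theorem, $h|b|\le\sqrt2/n$. Add the squares and use $\vol_n(K)=n^r$.
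\end{proof}

\subsection{Completion of the proof}
Propositions \ref{prop:step2} and \ref{prop:step3} apply to any sequence of bodies. They show that the upper limits of the left-hand sides of \eqref{eq:mainL} and \eqref{eq:mainLsym} are at most the stated values. Lemma \ref{lem:SL} then gives
\[
\liminf_{d\to\infty}\ \inf_{K\in\cU_d}S(K)\ge e^{1/4}.
\]

Let $K_0$ be the dilate of $D_d-I/d$ with volume one, and let $K\in\cU_d$ be the right prism of height $d^2$ over $K_0$. Proposition \ref{prop:states} and Lemma \ref{lem:pad} give $S(K)\le e^{1/4}+o(1)$. By Lemma \ref{lem:SL}, also $L_K\ge e^{-1/4}/\sqrt{2\pi}-o(1)$. This proves \eqref{eq:mainS} and \eqref{eq:mainL}. Since $L_K^{d^2}=L_{D_d}^{d^2-1}/\sqrt{12}$, we also obtain
\begin{equation}\label{eq:LD}
L_{D_d}\longrightarrow e^{-1/4}/\sqrt{2\pi}.
\end{equation}

For the operator norm ball, $x$ is the configuration of Fekete points of an interval. It is classical that the limit distribution of these points is the arcsine law \cite{ST}. So \eqref{eq:limitL} gives the value in \eqref{eq:mainLsym}. \hfill$\Box$

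\section{Proofs of Theorems \ref{thm:constants} and \ref{thm:random}}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:constants} (a)}
The cube shows that $s_n^{\rm perm}\le\sqrt2$. Conversely, let $K\subseteq\R^n$ be permutation invariant and of volume one, and put $S=S(K)$. The hyperplanes $(e_i-e_j)^\perp$ are mirrors of $K$. The projections of $K$ onto them are therefore sections, and have volume at most $S$. The width $w$ of $K$ in the direction $e$ satisfies $wS\ge1$. So \eqref{eq:width} gives $\vol_{n-1}(P_{e^\perp}K)\le nS$.

Consider the zonotope
\[
Z=\sum_{i<j}[0,e_i-e_j]+[0,e/\sqrt2].
\]
The first sum is a permutohedron of $(n-1)$-dimensional volume $n^{n-2}\sqrt n$, by Cayley's formula for the number of trees. Thus $\vol_n(Z)=n^{n-3/2}/\sqrt2$. For a segment, the mixed volume is given by $nV(K,\dots,K,[0,v])=|v|\,\vol_{n-1}(P_{v^\perp}K)$. Minkowski's first inequality now yields
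\[
n\,\vol_n(Z)^{1/n}\le nV(K,\dots,K,Z)\le\binom n2\sqrt2\,S+\frac{nS}{\sqrt2}=\frac{n^2S}{\sqrt2}.
\]
Hence $S\ge\sqrt2\,(2n^3)^{-1/(2n)}$, and the right-hand side tends to $\sqrt2$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:constants} (b)}
Let $d=\lfloor\sqrt{n+1}\rfloor$ and $r=n-(d^2-1)\le2d$. Then $n^{r/n}\to1$. Apply Lemma \ref{lem:pad} to a dilate of $D_d$ and use Proposition \ref{prop:states}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:constants} (c)}
We project the uniform measure on a cube along a random subspace of small proportional dimension $\alpha n$. This reduces the largest sections by an amount of order $\sqrt\alpha$, while the loss in the normalization is only of order $\alpha\log(1/\alpha)$.

Fix $\alpha\in(0,1)$, and put $k=\lceil\alpha n\rceil$ and $m=n+k$. Let $F$ be a uniformly random $k$-dimensional subspace of $\R^m$. For a fixed unit vector $v$ we have $|P_Fv|\ge\frac12\sqrt{k/m}$ with probability at least $1-e^{-k/4}$, see \cite[Lemma 2.2]{DG}. For large $n$ we can therefore fix $F$ so that this holds for all the vectors $v$ in Proposition \ref{prop:CNT}, of which there are fewer than $2m^2$. Let $E=F^\perp$. Every unit vector $a\in E$ has $|a-v|\ge|P_Fv|$, and so
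\begin{equation}\label{eq:smallsec}
\vol_{m-1}(Q_m\cap a^\perp)\le\sqrt2\Big(1-\frac\kappa2\sqrt{k/m}\Big).
\end{equation}

The function $f(y)=\vol_k(Q_m\cap(y+F))$ is an even log-concave probability density on $E$. By a theorem of Ball \cite{Ball88}, the formula
\[
\rho(\theta)^{n-1}=(n-1)\int_0^\infty r^{n-2}f(r\theta)\,\dint r
\]
defines the radial function of a symmetric convex body $K\subseteq E$. In polar coordinates we see that
\begin{equation}\label{eq:samesec}
\vol_{n-1}(K\cap a^\perp)=\int_{E\cap a^\perp}f=\vol_{m-1}(Q_m\cap a^\perp)
\end{equation}
for all unit vectors $a\in E$.

It remains to bound the volume of $K$ from below. Fix $\theta$, and put $g(r)=f(r\theta)$ and $\Phi(r)=(n-1)\int_0^rs^{n-2}g(s)\,\dint s$. Since $g$ is non-increasing, $\Phi(r)\ge r^{n-1}g(r)$. Hence, almost everywhere,
\[
(\Phi^{n/(n-1)})'(r)\ge n\,r^{n-1}g(r)^{n/(n-1)}.
\]
Integrating over $r$ and $\theta$ gives $\vol_n(K)\ge\int_Ef^{n/(n-1)}$. The density $f$ is supported in $P_EQ_m$, so H\"older's inequality yields
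\[
\vol_n(K)^{(n-1)/n}\ge\vol_n(P_EQ_m)^{-1/n}.
\]
The volume of the zonotope $P_EQ_m$ is the sum of the $\binom mk$ absolute values of the maximal minors of an $n\times m$ matrix with orthonormal rows. By the Cauchy--Binet formula, the squares of these minors sum to one. So $\vol_n(P_EQ_m)\le\binom mk^{1/2}\le(em/k)^{k/2}$.

The largest section of a symmetric body is central. Combining the last two bounds with \eqref{eq:smallsec} and \eqref{eq:samesec}, we obtain
\[
\limsup_{n\to\infty}s_n^{\rm sym}\le\sqrt2\Big(1-\frac\kappa2\sqrt{\frac\alpha{1+\alpha}}\Big)\Big(\frac{e(1+\alpha)}\alpha\Big)^{\alpha/2}.
\]
For sufficiently small $\alpha$, the right-hand side is less than $\sqrt2$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:random}}
The approximation of $D_d$ by random rank-one projections was studied by Aubrun and Szarek \cite{AS}. A simple net argument is enough here.

Consider the metric $\delta(z,z')=(1-|\langle z,z'\rangle|^2)^{1/2}$ on complex projective space. A ball of radius $r\le1$ has measure $r^{2(d-1)}$. For $r=1/(2d^2)$ there is thus an $r$-net with at most $(16d^4)^d$ points. With probability at least
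\[
1-(16d^4)^d\exp\big(-(d/4)^d\big),
\]
each point of the net is within distance $r$ of some $z_i$. On this event, every unit vector is within distance $d^{-2}$ of some $z_i$.

Let $A\in\cH_d$ be traceless, with extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$. Then $\lambda_{\max}-\lambda_{\min}\le d\lambda_{\max}$. Choosing $z_i$ within distance $d^{-2}$ of a top eigenvector, we get
\[
\tr(Az_iz_i^*)\ge\lambda_{\max}-d^{-4}(\lambda_{\max}-\lambda_{\min})\ge(1-d^{-3})\lambda_{\max}.
\]
Since $\lambda_{\max}$ is the support function of $D_d-I/d$, this means that
\[
(1-d^{-3})(D_d-I/d)\subseteq K_N-I/d.
\]
The ratio $\beta$ of the volumes of $D_d$ and $K_N$ is therefore at most $d/(d-1)$. As $K_N\subseteq D_d$, we have $S(K_N)\le\beta S(D_d)$ and $\Cov(K_N)\preceq\beta\Cov(D_d)$. Proposition \ref{prop:states} and \eqref{eq:LD} give
\[
S(K_N)\le e^{1/4}+o(1),\qquad L_{K_N}\le e^{-1/4}/\sqrt{2\pi}+o(1).
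\]
By Lemma \ref{lem:SL}, the product of the two left-hand sides is at least $1/\sqrt{2\pi}-o(1)$. Hence both bounds are asymptotic equalities. \hfill$\Box$

\end{document}
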